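\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Randomised Competitive Ratios of Finite Task Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metrical task systems are a standard model of online computation. When the metric space and the set of tasks are finite, the best competitive ratio of a deterministic algorithm can be computed by solving a finite game. We study the same question for randomised algorithms against an oblivious adversary, and show that it is undecidable. No procedure can tell whether a given finite set of tasks admits a $2$-competitive randomised algorithm, even when the metric is fixed to be the uniform one on $476$ points. We also show that the optimal ratio is always attained, and that it is rational and computable by linear programming when every task can be served in at most two points.
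\end{abstract}

\section{Introduction}

Borodin, Linial and Saks~\cite{BLS92} proposed metrical task systems as a common setting for problems in which decisions are made before the whole input is known. A server occupies a point of a metric space and receives a sequence of \emph{tasks}, each of which assigns a cost to every point. On seeing a task the server may move, paying the distance, and it then pays the cost of the task at its position. An online algorithm is judged by its \emph{competitive ratio}, which compares its cost with that of the best schedule chosen in hindsight. Paging and the $k$-server problem on a finite space are obtained by choosing a suitable finite metric and a suitable finite set of tasks, see e.g.~\cite{BE98}.

In this paper the task system itself is the input, and we ask whether its optimal competitive ratio can be computed. For deterministic algorithms the answer is positive. The server has finitely many positions, the offline optimum can be tracked by finitely many normalised work functions, and so the problem reduces to a game on a finite graph.

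Randomisation often improves the ratio exponentially, but it also changes the nature of this game. An \emph{oblivious} adversary does not see the position of the server, only its probability distribution, so the game is played on an uncountable state space. Linear programming has given exact ratios for particular systems, and approximation schemes are known. As far as we know, it has remained open whether the exact randomised ratio of a finite task system can be determined algorithmically.

\subsection{Contribution}

We answer this question negatively. It is undecidable whether the optimal randomised ratio of a finite task system is at most $2$, and this holds on one fixed \emph{uniform} metric space (Theorem~\ref{thm:main}). As a consequence, there are systems with a $2$-competitive algorithm in which no $2$-competitive algorithm can keep track of its distribution with a finite automaton. On the positive side, the optimal ratio is always attained (Theorem~\ref{thm:limit}), and it is the optimum of an explicit linear program when each task has at most two finite entries (Theorem~\ref{thm:two}).

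Our positive results adapt the work of Forejt, Kwiatkowska, Norman and Trivedi~\cite{FKNT16} on games over probabilistic timed automata, whose state space is also uncountable. They place all step-bounded value functions in a class of \emph{quasi-simple} functions, which is closed under one step of the game and consists of non-expansive functions. Non-expansiveness lets them pass to the limit in the optimality equations, and it also identifies the optimal choice among a continuum of moves. We define such a class on distributions. The passage to the limit gives Theorem~\ref{thm:limit}, and an analogue of their boundary abstraction gives Theorem~\ref{thm:two}.

For undecidability we simulate a probabilistic automaton in the distribution of the server, and price the tasks so that the relevant cost-to-go functions remain non-expansive. The server then gains nothing by moving after it has seen a task that it can serve in place. This allows the adversary to test linear relations between probabilities.

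Two obstacles are specific to task systems. The adversary may issue the tasks in any order, and a uniform metric has no geometry with which to discourage this. In addition, the cost must balance the offline optimum exactly on arbitrarily long inputs, since an accepted word changes the ratio by an amount that has no computable lower bound. We deal with both by attaching the simulation to a small guessing game whose ratio is exactly $2$.

\subsection{Related Work}

Most work on task systems allows all tasks and bounds the ratio in terms of the number $n$ of points. The deterministic ratio is $2n-1$, and the randomised ratio on uniform spaces is $\Theta(\log n)$~\cite{BLS92}. On general spaces the randomised ratio is $O(\log^2 n)$~\cite{BCLL19}, and this is tight in the worst case~\cite{BCR23}. Bubeck and Rabani~\cite{BR20} give asymptotic bounds when the number of different tasks is restricted.

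Burley and Irani~\cite{BI97} study the design of the best algorithm for a given set of tasks, and prove PSPACE-hardness in the deterministic case. The connection of the deterministic problem with mean-payoff games appears in~\cite{ZP96}, and an approach through weighted automata in~\cite{AKL10}.

For randomised algorithms, Karlin, Manasse, McGeoch and Owicki~\cite{KMMO94} and Lund and Reingold~\cite{LR94} use linear programs to obtain bounds and exact ratios for particular problems, such as two servers on a triangle. These are the closest predecessors of Theorem~\ref{thm:two}. Amb\"uhl~\cite{Amb02} and M\"omke~\cite{Mom13} approximate the optimal ratio for list update and for $k$ servers on a fixed finite space. Mikkelsen~\cite{Mik16} carries their technique over to finite task systems. Theorem~\ref{thm:main} shows that such finite-horizon methods cannot be completed to an exact procedure.

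Emptiness of probabilistic automata is undecidable~\cite{Paz71,BC03}, and has been used to prove undecidability of planning under partial observation~\cite{MHC03}. In those reductions the random transitions are part of the model. Here the algorithm chooses all probabilities and has to be induced to choose the right ones. We also use several standard tools: work functions, phases in which the server is spread uniformly over the surviving points~\cite{BLS92,BE98}, random inputs for lower bounds~\cite{Yao77}, and the representation of value functions as maxima of linear functions~\cite{SS73}. Simple functions in timed games go back to Asarin and Maler~\cite{AM99}.

\subsection{Outline}

Section~\ref{sec:mts} defines task systems and their optimality equations. Section~\ref{sec:qs} introduces quasi-simple functions and treats the limit of the step-bounded values. Section~\ref{sec:two} gives the finite abstraction for tasks with two finite entries. Section~\ref{sec:undec} proves the main result.

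\section{Metrical Task Systems}\label{sec:mts}

\subsection{Task Systems: Syntax and Semantics}

Let $\Dist(Y)$ be the set of probability distributions on a finite set $Y$. We write $\ip{u}{\mu}$ for the expectation of $u$ under $\mu$. On a finite metric space $(X,d)$, let $W(\mu,\nu)$ be the least expected distance between two jointly distributed points with laws $\mu$ and $\nu$. This is a metric on $\Dist(X)$, and it is convex in each argument.

A real function on a metric space is \emph{non-expansive} if it is $1$-Lipschitz. If $u:X\to\R$ is non-expansive, then so is $\mu\mapsto\ip{u}{\mu}$ with respect to $W$. The metric $d$ is \emph{uniform} if all non-zero distances are $1$. In that case $W(\mu,\nu)=\sum_x\max\{0,\mu(x)-\nu(x)\}$.

\begin{definition}[Task system]
A (finite) task system is a tuple $\Sys=(X,d,x_0,R)$ where:
\begin{itemize}
\item $(X,d)$ is a finite metric space with at least two points, rational distances and diameter $D$;
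\item $x_0\in X$ is the initial point;
\item $R$ is a finite non-empty set of \emph{tasks} $r:X\to\mathbb{Q}_{\ge0}\cup\{\infty\}$, each with non-empty \emph{support} $\supp r=\{x\mid r(x)<\infty\}$.
\end{itemize}
The \emph{width} of $\Sys$ is the largest size of a support.
\end{definition}

A \emph{schedule} for $\sigma=r_1\dots r_n\in R^*$ is a sequence of points $x_1,\dots,x_n$. Its cost is $\sum_{t}\big(d(x_{t-1},x_t)+r_t(x_t)\big)$, and $\OPT(\sigma)$ is the least such cost. A \emph{randomised online algorithm} chooses $x_t$ from $r_1,\dots,r_t$ and private random choices, the sequence $\sigma$ being fixed in advance. Its expected cost is denoted $\ALG(\sigma)$.

If $\mu_t$ is the law of $x_t$, then $\ALG(\sigma)$ is at least
\begin{equation}\label{eq:frac}
\sum\nolimits_{t}\big(W(\mu_{t-1},\mu_t)+\ip{r_t}{\mu_t}\big).
\end{equation}
Conversely, any rule that computes $\mu_t\in\Dist(\supp r_t)$ from $r_1,\dots,r_t$ is realised at cost~\eqref{eq:frac} by following optimal couplings. We therefore describe algorithms by their distributions.

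\begin{example}
Consider two servers on a three-point metric space, and record only the uncovered point. A request to $x$ is the task that is $\infty$ at $x$ and $0$ elsewhere. This is a task system of width two.
\end{example}

\subsection{The Competitive-Ratio Problem}

An algorithm is \emph{$c$-competitive} if there is a constant $C$ with $\ALG(\sigma)\le c\cdot\OPT(\sigma)+C$ for all $\sigma\in R^*$. Let $c^*(\Sys)$ be the infimum of the numbers $c\ge1$ for which such an algorithm exists.

\begin{definition}
Given a task system $\Sys$ and a rational $c\ge1$, the \emph{competitive-ratio problem} is to decide whether $c^*(\Sys)\le c$.
\end{definition}

\subsection{Optimality Equations for Task Systems}

For a task $r$ and functions $u:X\to\R$ and $h:\Dist(X)\to\R$, put
\begin{align*}
(T_ru)(x)&=\min_{y\in\supp r}\big\{d(x,y)+r(y)+u(y)\big\},\\
(F_rh)(\mu)&=\inf_{\nu\in\Dist(\supp r)}\big\{W(\mu,\nu)+\ip{r}{\nu}+h(\nu)\big\}.
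\end{align*}
The function $T_ru$ is a minimum of non-expansive functions, so it is non-expansive.

The offline optimum is tracked by normalised \emph{work functions}. Let $q_0=d(x_0,\cdot)$, and for $q:X\to\R$ let
\[
\Delta(q,r)=\min\nolimits_x (T_rq)(x),\qquad q\cdot r=T_rq-\Delta(q,r).
\]
Let $Q$ be the set of functions obtained from $q_0$ by these updates. They take values in $[0,D]$ and have a common denominator, so $Q$ is finite.

Write $\OPT_q(\sigma)$ for the sum of the increments $\Delta$ along $\sigma$, starting from $q$. Unfolding the definition, this is the least cost of a schedule in which the first move is charged $q(x_1)$ instead of $d(x_0,x_1)$. Hence $\OPT_{q_0}=\OPT$, and $|\OPT_q-\OPT_{q'}|\le D$ for all $q,q'\in Q$.

\begin{definition}[Step-bounded values]
Fix a real $c\ge1$. For $\Phi:Q\times\Dist(X)\to\R$ let
\[
(\mathcal{F}\Phi)(q,\mu)=\max\Big\{0,\ \max_{r\in R}\big\{\big(F_r\Phi(q\cdot r,\cdot)\big)(\mu)-c\,\Delta(q,r)\big\}\Big\}.
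\]
The step-bounded values are $\Val^0=0$ and $\Val^{n+1}=\mathcal{F}\,\Val^n$. The \emph{optimality equations} are $\Phi=\mathcal{F}\Phi$.
\end{definition}

\begin{lemma}\label{lem:values}
Let $K=(1+c)D$. For all $n,n'\ge0$:
\begin{enumerate}
\item $\Val^n(q,\mu)$ is the infimum, over online algorithms started in $\mu$, of
$\max_{|\sigma|\le n}\{\ALG(\sigma)-c\cdot\OPT_q(\sigma)\}$;
\item any two values of $\Val^n$ differ by at most $K$;
\item $\Val^n\le\Val^{n+1}$ and $\Val^{n+n'}\ge\Val^n+\inf\Val^{n'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows by induction on $n$. The term $0$ accounts for the empty sequence, and the algorithm chooses its next distribution and its continuation separately for each first task.

For the second claim, changing $\mu$ changes the cost of the first move by at most $D$, and changing $q$ changes $c\cdot\OPT_q$ by at most $cD$.

Monotonicity in $n$ follows from the first claim. Put $\gamma=\inf\Val^{n'}$. The last inequality is clear for $n=0$. If it holds for $n$, then each inner term in the definition of $\Val^{n+1+n'}$ exceeds the corresponding term for $\Val^{n+1}$ by at least $\gamma$. Since also $\Val^{n+1+n'}\ge\Val^{n'}\ge\gamma$, it holds for $n+1$.
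\end{proof}

\section{Quasi-simple Functions}\label{sec:qs}

We now define the class of functions that contains the step-bounded values. It plays the role of the class of the same name in~\cite{FKNT16}.

\begin{definition}[Quasi-simple functions]
A function on $\Dist(X)$ is \emph{simple} if it equals $\ip{u}{\cdot}$ for a non-expansive $u:X\to\R$. It is \emph{quasi-simple} if it equals $\max_{u\in U}\ip{u}{\cdot}$ for a non-empty compact convex set $U$ of non-expansive functions.
\end{definition}

The first lemma shows that one step of the game acts on the vectors $u$ through $T_r$.

\begin{lemma}\label{lem:minimax}
Let $U\subseteq\R^X$ be non-empty, compact and convex, and let $h=\max_{u\in U}\ip{u}{\cdot}$. Then $(F_rh)(\mu)=\max_{u\in U}\ip{T_ru}{\mu}$, and the infimum defining $F_rh$ is attained.
\end{lemma}

\begin{proof}
For a single $u$, minimising $W(\mu,\nu)+\ip{r+u}{\nu}$ means choosing a coupling with first marginal $\mu$. It is optimal to send each $x$ to a point that attains $(T_ru)(x)$, so the minimum is $\ip{T_ru}{\mu}$.

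The expression being minimised is continuous, convex in $\nu$ and affine in $u$, and both variables range over compact convex sets. By the minimax theorem~\cite{Sio58}, the minimum over $\nu$ and the maximum over $u$ can be exchanged.
\end{proof}

\begin{lemma}\label{lem:qs}
Every function $\Val^n(q,\cdot)$ is quasi-simple, and hence non-expansive.
\end{lemma}

\begin{proof}
Take $U^0(q)=\{0\}$, and let $U^{n+1}(q)$ be the convex hull of
\[
\{0\}\cup\{T_ru-c\,\Delta(q,r)\mid r\in R,\ u\in U^n(q\cdot r)\}.
\]
By induction these sets are compact and consist of non-expansive functions. By Lemma~\ref{lem:minimax} they represent $\Val^n(q,\cdot)$. A maximum of non-expansive functions is non-expansive.
\end{proof}

We can now pass to the limit.

\begin{theorem}\label{thm:limit}
For every real $c\ge1$ the following are equivalent:
\begin{enumerate}
\item[(a)] $c^*(\Sys)\le c$;
\item[(b)] $\Val^n\le K$ everywhere, for all $n$;
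\item[(c)] the optimality equations have a solution that is non-expansive in $\mu$;
\item[(d)] there is a $c$-competitive algorithm.
\end{enumerate}
Moreover, the negative instances of the competitive-ratio problem are recursively enumerable.
\end{theorem}

\begin{proof}
Suppose that (b) fails for some $n$. Then $\inf\Val^n>0$ by Lemma~\ref{lem:values}(2). Only finitely many numbers $\OPT_q(\sigma)$ occur in Lemma~\ref{lem:values}(1), so $\inf\Val^n>0$ still holds when $c$ is replaced by a slightly larger $c'$. By Lemma~\ref{lem:values}(3), the values for $c'$ then tend to infinity everywhere. Hence no algorithm is $c'$-competitive, and (a) fails.

Assume (b). The functions $\Val^n(q,\cdot)$ are increasing in $n$, bounded and non-expansive on a compact space. They therefore converge uniformly to a non-expansive function $\Phi(q,\cdot)$. The operator $\mathcal{F}$ does not increase distances in the supremum norm, so $\Phi=\mathcal{F}\Phi$. This is (c).

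Assume (c). On the task $r$, let the algorithm choose a $\nu$ that attains $\big(F_r\Phi(q\cdot r,\cdot)\big)(\mu)$. The cost of this step is at most $c\,\Delta(q,r)+\Phi(q,\mu)-\Phi(q\cdot r,\nu)$. Summing over the steps gives (d), since $\Phi$ is bounded. Clearly (d) implies (a).

Finally, (a) fails exactly when $\Val^n(q_0,\mu_0)>K$ for some $n$, where $\mu_0$ is the point mass at $x_0$. For rational $c$, this value is the optimum of a finite linear program, with one coupling for each non-empty sequence of length at most $n$.
\end{proof}

Non-expansiveness also determines the optimal move. The next lemma is the counterpart of the observation in~\cite{FKNT16} that a non-expansive continuation value fixes the optimal delay.

\begin{lemma}\label{lem:stay}
If $r+u$ is non-expansive on $\supp r$, then $T_ru=r+u$ on $\supp r$. If the metric is uniform, then $T_ru=1+\min_{\supp r}(r+u)$ outside $\supp r$.
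\end{lemma}

\begin{proof}
For $x,y\in\supp r$ we have $d(x,y)+(r+u)(y)\ge(r+u)(x)$, with equality for $y=x$. The second claim is immediate from the definition of $T_r$.
\end{proof}

\section{Boundary Abstraction for Width Two}\label{sec:two}

In this section $\Sys$ has width at most two. We scale all distances and finite costs to integers, which does not change the ratio. For each task $r$ fix distinct points $x_r,y_r$ with $\supp r\subseteq\{x_r,y_r\}$. A work function $q\cdot r$ is determined by $r$ and by the difference of its values at these two points. Hence $|Q|\le1+|R|(2D+1)$.

A linear function on $\Dist(\{x_r,y_r\})$ is described by a slope and an intercept. For $k\in\R$, let $u_{r,k}$ be equal to $k$ at $x_r$ and to $0$ elsewhere. Then
\begin{equation}\label{eq:slope}
(T_ru_{r,k})(z)=\min\{d(z,x_r)+r(x_r)+k,\ d(z,y_r)+r(y_r)\},
\end{equation}
which is affine in $k$ between consecutive integers. These unit intervals play the role of regions, and we keep only their boundaries.

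\begin{definition}[Boundary program]
For tasks $r,r'$ and an integer $k\in[-D,D]$, let
\[
\lambda(r,r',k)=(T_{r'}u_{r',k})(y_r),\qquad
\kappa(r,r',k)=(T_{r'}u_{r',k})(x_r)-\lambda(r,r',k).
\]
By non-expansiveness, $\kappa(r,r',k)$ is again an integer in $[-D,D]$. The \emph{boundary program} has variables $c\ge1$ and $b(q,r,k)$, for $q\in Q$, $r\in R$ and integers $k\in[-D,D]$. It minimises $c$ subject to
\begin{align}
2\,b(q,r,k)&\ge b(q,r,k-1)+b(q,r,k+1)&&(|k|<D),\label{eq:L1}\\
b\big(q,r,\kappa(r,r',k)\big)&\ge b(q\cdot r',r',k)+\lambda(r,r',k)-c\,\Delta(q,r')&&(r'\in R).\label{eq:L2}
\end{align}
\end{definition}

\begin{theorem}\label{thm:two}
If $\Sys$ has width at most two, then $c^*(\Sys)$ is the optimum of the boundary program. It is therefore rational, and computable in time polynomial in $D$ and the size of $\Sys$.
\end{theorem}

\begin{proof}
Let $c\ge c^*(\Sys)$, and take $\Phi$ from Theorem~\ref{thm:limit}(c). Define
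\[
b(q,r,k)=\min\big\{\Phi(q,\mu)-k\,\mu(x_r)\ \big|\ \mu\in\Dist(\{x_r,y_r\})\big\}.
\]
This is concave in $k$, which gives~\eqref{eq:L1}. On $\Dist(\supp r')$ we have $\Phi(q\cdot r',\cdot)\ge\ip{u_{r',k}}{\cdot}+b(q\cdot r',r',k)$. The optimality equations and Lemma~\ref{lem:minimax} then give, for $\mu\in\Dist(\{x_r,y_r\})$,
\[
\Phi(q,\mu)\ge\kappa(r,r',k)\,\mu(x_r)+\lambda(r,r',k)+b(q\cdot r',r',k)-c\,\Delta(q,r').
\]
This implies~\eqref{eq:L2}.

Conversely, let $(c,b)$ be feasible, and put $\Psi_{q,r}(\mu)=\max_k\{k\,\mu(x_r)+b(q,r,k)\}$. Extend $b$ to real $k\in[-D,D]$ by linear interpolation. By~\eqref{eq:L1}, every convex combination of the vectors $u_{r,k}+b(q,r,k)$ with integer $k$ is bounded above by such a vector with real $k$. So by Lemma~\ref{lem:minimax}, for $\mu\in\Dist(\{x_r,y_r\})$,
\[
(F_{r'}\Psi_{q\cdot r',r'})(\mu)\le\max_{k\in[-D,D]}\big\{\ip{T_{r'}u_{r',k}}{\mu}+b(q\cdot r',r',k)\big\}.
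\]
By~\eqref{eq:slope}, the expression in braces is affine between consecutive integers, so the maximum is attained at an integer $k$. There, by~\eqref{eq:L2}, it is at most
\[
\kappa\,\mu(x_r)+b(q,r,\kappa)+c\,\Delta(q,r')\le\Psi_{q,r}(\mu)+c\,\Delta(q,r'),
\]
where $\kappa=\kappa(r,r',k)$. Consider the algorithm that serves its first task anywhere in the support and afterwards always chooses a minimiser in $F_{r'}\Psi_{q\cdot r',r'}$. Summing the last inequality over the steps shows that it is $c$-competitive.

The ratio is finite by~\cite{BLS92}, so the program is feasible. Its size is polynomial in $D$ and the size of $\Sys$.
\end{proof}

\section{Undecidability of the Competitive-Ratio Problem}\label{sec:undec}

We now turn to the main result.

\begin{theorem}\label{thm:main}
It is undecidable whether a given task system $\Sys$ on the uniform metric with $476$ points satisfies $c^*(\Sys)\le2$, or equivalently, whether it has a $2$-competitive randomised algorithm.
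\end{theorem}

A \emph{probabilistic automaton} $\Aut$ with $m$ states over a two-letter alphabet $\Sigma$ consists of rational row-stochastic $m\times m$ matrices $M_a$ for $a\in\Sigma$, a rational initial distribution $\pi$ (a row vector), a column vector $f\in\{0,1\}^m$ and a rational threshold $\theta\in[0,1]$. For $w=a_1\dots a_n$ let $M_w=M_{a_1}\cdots M_{a_n}$. The word $w$ is \emph{accepted} if $\pi M_wf>\theta$. We use the following result.

\begin{theorem}[\cite{BC03}]\label{thm:pfa}
It is undecidable whether a given probabilistic automaton with $46$ states over two letters accepts some word.\footnote{We allow the empty word. The version for non-empty words reduces to this one by trying the two initial distributions $\pi M_a$.}
\end{theorem}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:limit}, Theorem~\ref{thm:pfa} and the next theorem.

\begin{theorem}\label{thm:red}
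From a probabilistic automaton $\Aut$ with $m$ states one can construct a task system $\Sys_\Aut$ on the uniform metric with $384+2m$ points such that $c^*(\Sys_\Aut)\le2$ if and only if $\Aut$ accepts no word.
\end{theorem}

We describe the construction in Section~\ref{sec:con}, and prove the two implications in Sections~\ref{sec:low} and~\ref{sec:up}.

\subsection{The Task System of an Automaton}\label{sec:con}

Fix $\varepsilon=1/(4m)$ and $\eta=1/128$. A \emph{kind} is a pair $(j,a)$ with $j\in\{0,1\}$ and $a\in\Sigma\cup\{\#\}$, so there are six kinds. The points of $\Sys_\Aut$ are as follows.
\begin{itemize}
\item There are two \emph{banks} $B_0$ and $B_1$, each consisting of $m$ \emph{registers} numbered $1,\dots,m$. The initial point is any register.
\item Each kind has its own \emph{pool} of $64$ points, divided into $8$ \emph{groups} of $8$ points.
\end{itemize}
For the kind $(j,a)$ we call $B_j$ the \emph{target bank} and $B_{1-j}$ the \emph{source bank}.

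Each task $r$ has a kind, a \emph{level}, a \emph{pool set} and a \emph{base cost} $s(r)$. Its cost is $s(r)$ on its pool set, $s(r)$ plus a \emph{surcharge} on the registers, and $\infty$ on all other points. Let $P$ be the pool of the kind $(j,a)$. The tasks of this kind are given in the following table. There is one task of level~1, one of level~2 for each group $G\subseteq P$, and one of level~3 for each $p\in P$ and each \emph{index} $i\in\{0,1,\dots,m\}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{level}&\text{pool set}&\text{base cost}&\text{surcharge, source register }k&\text{surcharge, target register }k\\ \hline
1&P&\frac14&1&\infty\\
2&G&\frac14&\frac78&\frac7{16}\\
3&\{p\}&\frac14+\tau_i&\frac78-e^-_i(k)&\frac7{16}+e^+_i(k)
\end{array}
\]
Here $e^+_i(k)$ is $\frac14$ if $k=i$ and $0$ otherwise. With the convention $M_a(k,0)=\pi(0)=0$, the remaining terms are
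\begin{align*}
e^-_i(k)&=\tfrac14M_a(k,i),&\tau_i&=0&&\text{if }a\in\Sigma,\\
e^-_i(k)&=\varepsilon\,(1-f(k)),&\tau_i&=\tfrac14\eta\,\pi(i)-\varepsilon\eta\,(1-\theta)&&\text{if }a=\#.
\end{align*}
Note that $0\le e^\pm_i(k)\le\frac14$ and $|\tau_i|\le\eta$, and that every finite surcharge lies in $[\frac7{16},1]$.

\paragraph{Intuition for the construction}
Ignore the registers and the terms $\tau_i$, and let the adversary issue tasks of levels 1, 2 and 3 with nested pool sets. An offline server moves straight to the final point and pays $1+\frac34=\frac74$. An online server must guess twice, and pays $1+\frac78+\frac78+\frac34=\frac72$. The ratio is $2$.

The surcharges make the registers exactly as expensive as the pool for the online server, so it can store information in them at no loss. The task of level~1 empties the target bank, and the task of level~2 reopens it. The task of level~3 with index $i$ checks the new content of register $i$. If the source bank holds the mass $\eta v$, the intended content of the target bank is $\eta\,vM_a$. The symbol $\#$ tests whether $vf>\theta$ and restarts the simulation with $\eta\pi$.

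\subsection{Establishing the Lower Bound}\label{sec:low}

\begin{lemma}\label{lem:lower}
If $\Aut$ accepts a word, then $c^*(\Sys_\Aut)>2$.
\end{lemma}

\begin{proof}
Let $w$ be accepted, let $n=|w|$, and let $z_0z_1\dots$ be the infinite word $(\#w)^\omega$. Define column vectors $g_\ell\in[0,1]^m$ by
\[
g_\ell=\mathbf{1}-f\quad\text{if }z_\ell=\#,\qquad g_\ell=M_{z_\ell}\,g_{\ell+1}\quad\text{otherwise}.
\]
In particular, $\pi g_{\ell+1}=1-\pi M_wf$ whenever $z_\ell=\#$.

We build a random input from \emph{phases} $\ell=0,1,\dots$. Phase $\ell$ consists of three tasks of kind $(\ell\bmod2,z_\ell)$:
\begin{enumerate}
\item the task of level~1, with pool $P$;
\item the task of level~2 for a uniformly random group $G\subseteq P$;
\item the task of level~3 for a uniformly random $p\in G$ and a random index $i$.
\end{enumerate}
The index equals $k\ge1$ with probability $g_{\ell+1}(k)/m$, and equals $0$ with the remaining probability. It is independent of $G$ and $p$, and different phases are independent. These probabilities give
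\begin{equation}\label{eq:checks}
\E\,e^+_i(k)=\varepsilon g_{\ell+1}(k),\qquad \E\,e^-_i(k)=\varepsilon g_\ell(k).
\end{equation}

Let $\varphi_\ell:X\to[-\frac14,0]$ be equal to $-\varepsilon g_\ell(k)$ on register $k$ of the source bank of phase $\ell$, and to $0$ elsewhere. The target bank of phase $\ell$ is the source bank of phase $\ell+1$.

We bound from below the expected cost of phase $\ell$ plus the value of $\varphi_{\ell+1}$ at the final position. Whatever a server at $x$ does on a task $r$, its cost plus the value of $u$ at its new position is at least $(T_ru)(x)$. We may therefore apply the operators $T_r$ backwards, averaging after each over the random choice that the algorithm has not yet seen. Base costs are paid in any case, so we subtract them from the tasks for this computation. At each level the values of $r+u$ on the support will differ by at most $1$, so Lemma~\ref{lem:stay} applies.

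\begin{itemize}
\item \emph{Level 3.} The function $r+\varphi_{\ell+1}$ equals
\[
0\ \text{ at }p,\qquad \tfrac7{16}+e^+_i(k)-\varepsilon g_{\ell+1}(k)\ \text{ on the target},\qquad \tfrac78-e^-_i(k)\ \text{ on the source}.
\]
All these values lie in $[0,1]$. Applying $T_r$ leaves them unchanged and gives $1$ elsewhere. Averaging over $p\in G$ and $i$, and using~\eqref{eq:checks}, we obtain a function $u_G$ equal to
\[
\tfrac78\ \text{ on }G,\qquad\tfrac7{16}\ \text{ on the target},\qquad\tfrac78-\varepsilon g_\ell(k)\ \text{ on the source}.
\]
\item \emph{Level 2.} The function $r+u_G$ equals $\frac78$ on $G$ and on the target, and $\frac74-\varepsilon g_\ell(k)$ on the source. Applying $T_r$ leaves these values unchanged and gives $\frac{15}8$ elsewhere. Averaging over $G$, we obtain a function $u$ equal to
\[
\tfrac18\cdot\tfrac78+\tfrac78\cdot\tfrac{15}8=\tfrac74\ \text{ on }P,\qquad\tfrac74-\varepsilon g_\ell(k)\ \text{ on the source}.
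\]
\item \emph{Level 1.} The function $r+u$ equals $\frac74$ on $P$ and $\frac{11}4-\varepsilon g_\ell(k)$ on the source. Applying $T_r$ leaves these values unchanged and gives $\frac{11}4$ elsewhere. Thus $T_ru=\frac{11}4+\varphi_\ell$ outside $P$.
\end{itemize}
Consecutive phases use different pools, so an algorithm of finite cost starts each phase outside $P$.

Let $\sigma$ consist of the first $J=N(n+1)$ phases, and let $s(\sigma)$ be its total base cost. The functions $\varphi_\ell$ telescope, so every online algorithm satisfies
\[
\E\,\ALG(\sigma)\ge\tfrac{11}4J+\E\,s(\sigma)-\tfrac14.
\]
An offline server can move to $p$ at the start of each phase. Hence $\OPT(\sigma)\le J+s(\sigma)\le2J$.

Put $\gamma=\varepsilon\eta\,(\pi M_wf-\theta)>0$. In each of the $N$ phases with $z_\ell=\#$ we have
\[
\E\,\tau_i=\varepsilon\eta\,\pi g_{\ell+1}-\varepsilon\eta\,(1-\theta)=-\gamma.
\]
So $\E\,s(\sigma)=\frac34J-N\gamma$, and therefore
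\[
\E\big[\ALG(\sigma)-2\,\OPT(\sigma)\big]\ge\tfrac34J-\E\,s(\sigma)-\tfrac14=N\gamma-\tfrac14.
\]
Letting $N\to\infty$ shows that every $c$-competitive algorithm has $c\ge2+\gamma/(2n+2)$.
\end{proof}

\subsection{Establishing the Upper Bound}\label{sec:up}

We must now handle an arbitrary input $\sigma$, in which the tasks may come in any order. Cut $\sigma$ greedily into \emph{phases}, extending a phase for as long as the pool sets of its tasks have a common point. All tasks of a phase then have the same kind.

Let $I_t$ be the intersection of the pool sets from the start of the current phase up to time $t$. It is a pool, a group or a single point. A phase is \emph{regular} if it consists of exactly three tasks, of levels 1, 2 and 3 in this order. For a phase $S$, let $|S|$ be its length and $s(S)$ its total base cost, and put
\[
o(S)=\min\big\{1,\ \tfrac7{16}|S|\big\}.
\]
The first lemma shows that the registers give little help to the offline server.

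\begin{lemma}\label{lem:offline}
For every input $\sigma$ we have $\OPT(\sigma)\ge\sum_S\big(s(S)+o(S)\big)-1$, where $S$ ranges over the phases of $\sigma$.
\end{lemma}

\begin{proof}
Consider a schedule of finite cost. It pays all base costs. Let $S$ be a phase other than the last, occupying the times $t_1,\dots,t_2$.

If the server moves at one of the times $t_1+1,\dots,t_2+1$, we charge the cost $1$ of such a move to $S$. Otherwise it serves the tasks at times $t_1,\dots,t_2+1$ in a single point. The pool sets of these tasks have no common point, so this point is a register. The server then pays surcharges of at least $\frac7{16}|S|$ during $S$, and we charge those to $S$.

No cost is charged twice, and the last phase has $o(S)\le1$.
\end{proof}

\begin{definition}[Simulating algorithm]
The algorithm keeps two probability vectors $v_0$ and $v_1$, both initially equal to $\pi$. On the task at time $t$ it proceeds as follows.
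\begin{enumerate}
\item If the task has level~1 and kind $(j,a)$, it sets $v_j:=v_{1-j}M_a$ for $a\in\Sigma$, and $v_j:=\pi$ for $a=\#$.
\item For each bank $B_{j'}$ in the support of the task, it puts the mass $\eta\,v_{j'}(k)$ on register $k$ of that bank.
\item It spreads the remaining mass uniformly over $I_t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:upper}
If $\Aut$ accepts no word, then the simulating algorithm satisfies $\ALG(\sigma)\le2\,\OPT(\sigma)+3$ for every input $\sigma$.
\end{lemma}

\begin{proof}
At all times $v_0$ and $v_1$ have the form $\pi M_w$, so $v_0f\le\theta$ and $v_1f\le\theta$. Let $A(S)$ be the cost that the algorithm pays for movement and surcharges during the phase $S$. Define the \emph{excess} of $S$ by
\[
\mathrm{exc}(S)=A(S)-s(S)-2\,o(S).
\]
By Lemma~\ref{lem:offline}, $\ALG(\sigma)-2\,\OPT(\sigma)\le\sum_S\mathrm{exc}(S)+2$. There are two cases to consider.

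\emph{Regular phases.} Let $S$ have kind $(j,a)$, and let its last task have index $i$. Suppose first that $S$ follows a regular phase. The source bank then already holds $\eta v_{1-j}$, and this mass does not move during $S$. The costs of the three steps are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{level}&\text{movement}&\text{surcharges}\\ \hline
1&1-\eta&\eta\\
2&\frac78(1-\eta)&\frac78\eta+\frac7{16}\eta\\
3&\frac78(1-2\eta)&\frac78\eta+\frac7{16}\eta+\xi
\end{array}
\]
Here $\xi=\eta\sum_k\big(v_j(k)\,e^+_i(k)-v_{1-j}(k)\,e^-_i(k)\big)$. At levels 2 and 3 only the mass on the excluded pool points moves, because no other point loses mass.

The entries sum to $\frac{11}4+\xi$. Since $s(S)=\frac34+\tau_i$ and $o(S)=1$, we get $\mathrm{exc}(S)=\xi-\tau_i$. If $a\in\Sigma$, then $v_j=v_{1-j}M_a$, so $\xi=0=\tau_i$. If $a=\#$, then $v_j=\pi$, and
\[
\xi-\tau_i=-\varepsilon\eta\,(1-v_{1-j}f)+\varepsilon\eta\,(1-\theta)=\varepsilon\eta\,(v_{1-j}f-\theta)\le0.
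\]
So $\mathrm{exc}(S)\le0$. If $S$ is the first phase or follows an irregular one, then the first movement is at most $1$ and the other entries are unchanged. In that case $\mathrm{exc}(S)\le\eta$.

\emph{Irregular phases.} Let $n=|S|$. Let $L$ be the movement cost during $S$ of the algorithm that is simply uniform on $I_t$. The simulating algorithm is always within distance $2\eta$ of that one, and it pays surcharges of at most $2\eta$ per step. Hence $A(S)\le L+6\eta n$. Also $s(S)\ge n/4-\eta n$, so
\[
\mathrm{exc}(S)\le L-\tfrac n4-2\,o(S)+7\eta n.
\]
The cost $L$ consists of at most $1$ for the first task and at most $1$ for each time that $I_t$ shrinks. The set can shrink twice only by passing from a pool to a group to a point, and then $L\le\frac{11}4$. For $n=3$ this would make $S$ regular. We therefore have the following bounds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
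n&L\text{ at most}&o(S)&L-\frac n4-2\,o(S)\text{ at most}\\ \hline
1,2&n&\frac7{16}n&-\frac n8\\
3&2&1&-\frac34\\
\ge4&\frac{11}4&1&-\frac{n-3}4
\end{array}
\]
Every entry of the last column is at most $-n/16=-8\eta n$. So $\mathrm{exc}(S)\le-\eta n\le-\eta$.

Each irregular phase thus pays for the term $\eta$ of a regular phase that immediately follows it. Hence $\sum_S\mathrm{exc}(S)\le\eta$, which proves the lemma.
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} prove Theorem~\ref{thm:red}, and with it Theorem~\ref{thm:main}.

\subsection{Consequences}

Infinite costs are only a convenience in the construction.

\begin{corollary}
Theorem~\ref{thm:main} also holds when all task costs are finite and at most $3$.
\end{corollary}

\begin{proof}
Replace each infinite entry of a task $r$ by $s(r)+2$. Whenever a schedule serves $r$ in such a point, let it serve $r$ in a point of the pool set instead. This adds at most $2$ to the movement and saves $2$ in service, and it can be done online. So neither the offline optimum nor the optimal ratio changes.
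\end{proof}

Call an algorithm \emph{finite-state} if its distribution $\mu_t$ depends only on the state that some deterministic finite automaton reaches on $r_1\dots r_t$. This includes every algorithm whose distribution is a function of the normalised work function and of a bounded number of recent tasks.

\begin{corollary}
There is a task system on the uniform metric with $476$ points that has a $2$-competitive algorithm, but no finite-state $2$-competitive algorithm.
\end{corollary}

\begin{proof}
Fix a task system and a finite automaton over its tasks, and regard the distributions attached to the states as unknowns. Form the product of the automaton with $Q$. Give an edge that reads $r$ at the work function $q$, and changes the distribution from $\mu$ to $\nu$, the weight $W(\mu,\nu)+\ip{r}{\nu}-2\Delta(q,r)$.

The algorithm is $2$-competitive exactly when all reachable weights are finite and no reachable simple cycle has positive weight. The existence of suitable distributions is a first-order statement over the reals, and is therefore decidable~\cite{Tar51}.

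If the corollary were false, enumerating all automata would semi-decide $c^*\le2$ on this metric. The complement is semi-decidable by Theorem~\ref{thm:limit}. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions}

We have shown that the optimal randomised competitive ratio of a finite task system cannot be compared algorithmically with a given threshold, even for the threshold $2$ and a fixed uniform metric. The ratio is nevertheless always attained, and for width two it is the optimum of a linear program. These two positive results rest on keeping value functions within a class of non-expansive functions that is closed under one step of the game.

We have not tried to minimise the number of points or the width, which is $156$ in our construction. Decidability for width three remains open. Our reduction also depends on the freedom to design the tasks. It does not settle the case in which only the metric is given, such as the $k$-server problem on a finite space, or the case of uniform metrics with costs in $\{0,\infty\}$.

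\end{document}
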